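\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\title[Outlier fluctuations up to the edge]{Outlier fluctuations of perturbed iid matrices up to the edge, under optimal moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded rank perturbation $A_n$ of an iid matrix $X_n/\sqrt n$ can create eigenvalues outside the unit disk. We determine their joint asymptotic law, at every magnification, at any bounded distance $d_n$ from the disk with $\sqrt n\,d_n\to\infty$. Nothing is assumed about the norm, the eigenvectors or the Jordan structure of $A_n$. The description holds for all atom distributions with finite $p$th moment if and only if $\liminf n^{2-4/p}d_n>0$. In particular, Rajagopalan's fluctuation theorem, proved with up to $8+\eps$ moments and conjectured with $4$, needs only finite variance. With $12/5$ moments, and no fewer, it extends to spikes approaching the circle throughout the supercritical regime.
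\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Outliers of spiked random matrices have been studied intensively since \cite{BBP}. For Wigner matrices, Knowles and Yin \cite{KY} compare their joint law with that of an explicit finite matrix, allowing the spikes to collide and to approach the transition. We prove a result of this kind for iid matrices, and find the number of moments it requires.

\begin{defn}
An \emph{iid matrix} is a sequence $X=X_n=(x_{ij})_{i,j\le n}$ whose entries are independent copies of a fixed complex random variable $x$, the \emph{atom}, with $\E x=0$ and $\E|x|^2=1$. We put $\tau:=\E x^2$.
\end{defn}

By the circular law \cite{TV}, the spectrum $\Lambda(X/\sqrt n)$ equidistributes in the unit disk. The absence of outliers follows from the next theorem, which is the only result on random matrices that our proofs use.

\begin{thm}[{\cite[Theorem 1.2]{BCG}}]\label{bcg}
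For an iid matrix, $\det(1-\zeta X/\sqrt n)$ converges in law, for the topology of locally uniform convergence on $\{|\zeta|<1\}$, to $\sqrt{1-\tau\zeta^2}$ times the exponential of a Gaussian holomorphic function. In particular the limit has no zeros.
\end{thm}

Let $A$ have bounded rank and norm. Tao \cite{Tao} showed, assuming four moments, that the outliers of $X/\sqrt n+A$ converge to the eigenvalues $\theta$ of $A$ with $|\theta|>1$. Rajagopalan \cite[Theorem 4]{Raj} found their joint fluctuations when these eigenvalues and their Jordan types do not depend on $n$. He needs between $4+\eps$ and $8+\eps$ moments, according to how localized the eigenvectors are, and an extra convergence hypothesis on their large coordinates. He conjectured that four moments suffice.

\subsection{Model and statement of results}
\begin{defn}
A \emph{perturbation matrix} is a deterministic sequence $A=VTU^*$, where $r$ is fixed, $U$ and $V$ are $n\times r$ matrices with singular values bounded away from $0$ and $\infty$, and $T=T_n$ is an arbitrary $r\times r$ matrix.
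\end{defn}
By the singular value decomposition, every sequence of bounded rank has this form. Let $\mathcal N_2,\mathcal N_3,\dots$ be $n\times n$ matrices, independent of each other and of $X$, where the entries of $\mathcal N_j$ are iid centered complex Gaussians $g$ with $\E|g|^2=1$ and $\E g^2=\tau^j$. For $|z|>1$ define
\begin{equation}\label{model}
\Gamma(z):=X+\sum_{j\ge2}z^{1-j}\mathcal N_j,\qquad
\mathcal D(z):=\det\Big(z-U^*VT-\frac{U^*\Gamma(z)VT}{z\sqrt n}\Big).
\end{equation}
Thus $\mathcal D$ is an $r\times r$ determinant built from $U^*XV$ and an independent Gaussian holomorphic function.

\begin{defn}
A \emph{scale} is a bounded positive sequence $d=d_n$ with $\sqrt n\,d\to\infty$. It is \emph{$p$-admissible} if
\[\liminf_{n\to\infty}n^{2-4/p}d_n>0.\]
A \emph{window at scale $d$} is a deterministic sequence $(z,\ell)$ with $|z|=1+d$ and $0<\ell\le d$.
\end{defn}

For random vectors of fixed dimension, $\xi_n\simeq\xi_n'$ means that both sequences are tight and $\E f(\xi_n)-\E f(\xi_n')\to0$ for all bounded continuous $f$. Eigenvalues and zeros are counted with multiplicity. Our main theorem is the following.

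\begin{thm}\label{main}
Let $p\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be an iid matrix with $\E|x|^p<\infty$ and $A$ a perturbation matrix. For finitely many windows $(z_i,\ell_i)$ at $p$-admissible scales, and continuous functions $\varphi_i$ compactly supported in the open unit disk,
\begin{equation}\label{compare}
\Big(\sum_{\lambda\in\Lambda(X/\sqrt n+A)}\varphi_i\Big(\frac{\lambda-z_i}{\ell_i}\Big)\Big)_i
\simeq
\Big(\sum_{\lambda:\,\mathcal D(\lambda)=0}\varphi_i\Big(\frac{\lambda-z_i}{\ell_i}\Big)\Big)_i .
\end{equation}
\item If a scale $d$ is not $p$-admissible, then \eqref{compare} fails in the window $(1+d,d)$ for some real atom with $\E|x|^p<\infty$ and some $A$ of rank one.
\end{enumerate}
\end{thm}

When the Jordan type is fixed, the limit can be made explicit.

\begin{defn}
A \emph{spike} of $A$ is a sequence $\theta=\theta_n$, with $|\theta|-1$ a scale, such that
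\[A=V_\theta J_\theta U_\theta^*+A',\qquad U_\theta^*V_\theta=1,\quad A'V_\theta=0,\quad U_\theta^*A'=0.\]
Here $U_\theta,V_\theta,A'$ have bounded norms, the distance from $\theta$ to $\Lambda(A')$ is bounded below, and $J_\theta$ is a Jordan matrix with eigenvalue $\theta$ and a fixed number $m_{\theta,k}$ of blocks of each size $k$.
\end{defn}

For a block $b$ of $J_\theta$, let $k_b$ be its size, $v_b$ its first column in $V_\theta$, and $u_b$ its last column in $U_\theta$. These are the right and left eigenvectors. Put
\[\eta_\theta:=|\theta|^2-1,\qquad F_n^\theta:=\sqrt{\eta_\theta}\,\big(u_b^*\Gamma(\theta)v_{b'}\big)_{b,b'}.\]
These matrices are bounded in $L^2$, so they converge in law along subsequences.

\begin{thm}\label{jordan}
Let $X$ be an iid matrix with $\E|x|^p<\infty$, $p\ge2$. Let $\Theta$ be a finite set of spikes of a perturbation matrix $A$, with each $|\theta|-1$ being $p$-admissible, and suppose $(F^\theta_n)_{\theta\in\Theta}\Rightarrow(F^\theta)_{\theta\in\Theta}$. Then all principal minors of $F^\theta$ are almost surely nonzero. Let $F^{\theta,k}$ be the Schur complement of $F^\theta|_{k_b,k_{b'}>k}$ in $F^\theta|_{k_b,k_{b'}\ge k}$.
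\begin{enumerate}[label=(\roman*)]
\item Jointly over all $(\theta,k)$ with $m_{\theta,k}>0$ and $n\eta_\theta^{2k+1}\to\infty$, the point processes
\[\big\{(n\eta_\theta)^{1/(2k)}(\lambda-\theta):\lambda\in\Lambda(X/\sqrt n+A)\big\}\]
converge in law, for the vague topology on $\C$, to the zeros of
\[w^{\sum_{j<k}jm_{\theta,j}}\det(w^k-F^{\theta,k}).\]
\item If $n\eta_\theta^{2k+1}\to\infty$ for the largest block size $k$, and $c>0$ is small, then with probability tending to one exactly $\sum_jjm_{\theta,j}$ eigenvalues lie within $c\eta_\theta$ of $\theta$.
\item Admissibility cannot be dropped. If a scale $d$ with $nd^3\to\infty$ is not $p$-admissible, then (i) fails along a subsequence for $A=(1+d)e_1e_1^*$ and some real atom with $\E|x|^p<\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Sharpness refers to the classes $L^p$; we give no criterion for an individual atom. Distances $O(n^{-1/2})$, which is the order of the eigenvalue spacing of $X/\sqrt n$, are not treated, nor are windows escaping to infinity.
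\end{rem}

\subsection{Discussion and related works}\label{discussion}
We illustrate the theorems in four situations.
\begin{enumerate}[label=(\roman*)]
\item A spike independent of $n$ is $2$-admissible. The convergence of $F_n^\theta$ then follows from that of $u_b^*Xv_{b'}$ and of the inner products of the eigenvectors, both assumed in \cite{Raj}. Since $\det F^{\theta,k}\neq0$, the outliers belonging to different block sizes separate, and can be labelled as in \cite{Raj}. Up to the constant normalization $\eta_\theta$, we obtain the limit found there, with finite variance only and without the hypothesis on large coordinates. (We have made explicit that the Jordan chains stay bounded.)
\item Every scale with $nd^{2k+1}\to\infty$ is $p$-admissible for $p=2+2/(4k+1)$. Hence $12/5$ moments cover all cases of Theorem~\ref{jordan}(i), and by part (iii) no smaller number does. Similarly, $8/3$ is the exact exponent for Theorem~\ref{main}(i) to hold at every scale.
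\item The threshold $n\eta_\theta^{2k+1}\to\infty$ is also needed. Take a single block of size $k$ with unit eigenvectors, $\tau=0$, and an admissible real $\theta>1$ with $\sqrt n\,\eta_\theta^{k+1/2}\to s<\infty$. We show in Section~\ref{secthm} that the points $(\lambda-\theta)/\eta_\theta$ converge on $\{\Re w>-1/2\}$ to the zeros of $sw^k-g(w)$, where $g$ is the circular Gaussian holomorphic function with covariance $1/(1+w+\bar w')$.
\item Theorem~\ref{main} also covers colliding spikes, Jordan blocks that degenerate as $n\to\infty$, and perturbations of unbounded norm.
\end{enumerate}

Besides \cite{Raj}, fluctuations for fixed spikes were obtained by Bordenave and Capitaine \cite{BC}, for particular localized spikes under four moments and with a full rank background allowed, and by Benaych-Georges and Rochet \cite{BR}, for unitarily invariant ensembles. Han \cite{Han} located the outliers under finite variance for two classes of perturbations, without fluctuations. Zeros of Gaussian holomorphic functions describe unstable outliers in \cite{Tao,BC}, and the spectrum of a unitary model in \cite{FI}. The threshold $n^{-1/3}$ is known for anti-Hermitian rank one perturbations of Hermitian matrices \cite{DE,FKP}.

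In place of the moment method of \cite{Raj}, we reveal $X$ one row and column at a time and follow Hilbert--Schmidt and Schatten norms of the resolvent by martingale estimates. The argument resembles a discrete form of the method of characteristics (see \cite{vSW}). It uses no bound on the operator norm of $X$. The second moment computation in Appendix~\ref{appB} adapts \cite{BZ,BCG}, and the treatment of Jordan blocks is Lidskii's \cite{MBO}, as in \cite{BR,Raj}.

Section~\ref{secclt} proves a central limit theorem for the resolvent from two lemmas, which are established in Sections~\ref{secpoint} and~\ref{secunif}. Section~\ref{secthm} deduces the theorems. Appendix~\ref{appA} contains a deterministic reduction, and Appendix~\ref{appB} the passage to finite variance.

\subsection{Notation}
We write $a\ll b$ or $a=O(b)$ for $|a|\le Cb$, and w.h.p.\ for ``with probability $1-o(1)$''. The norm $\|\cdot\|$ is Euclidean for vectors and Hilbert--Schmidt for matrices. The symbol $y^\sharp$ stands for either $y$ or $\bar y$, entrywise, with the same choice throughout a formula. We put $\tau_\sharp:=\E xx^\sharp$ and $[f,f']:=\sum_if_if_i'^\sharp$, and use the same bracket entrywise for matrices. The sum restricted to $i\le k$ is $[f,f']_k$.

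We use two classical inequalities. For $p\ge2$ and deterministic vectors $w_i$, the Marcinkiewicz--Zygmund inequality gives $\|\sum_ix_iw_i\|_{L^p}\ll_p\|x\|_{L^p}(\sum_i\|w_i\|^2)^{1/2}$, where the $x_i$ are independent copies of $x$. For $1\le q\le2$ and independent centered $\xi_i$, the von Bahr--Esseen inequality gives $\E|\sum_i\xi_i|^q\ll\sum_i\E|\xi_i|^q$.

\section{A central limit theorem}\label{secclt}
Put $S(z):=X(1-X/(z\sqrt n))^{-1}$, so that
\begin{equation}\label{res}
(z-X/\sqrt n)^{-1}=z^{-1}+z^{-2}n^{-1/2}S(z).
\end{equation}

\begin{prop}\label{clt}
Let $\E|x|^p<\infty$ with $p\ge2$. Take finitely many deterministic vectors $u_i,v_i$ of bounded norm, and points $z_i$ such that each $d_i=|z_i|-1$ is a $p$-admissible scale.
\begin{enumerate}[label=(\roman*)]
\item We have $(\sqrt{d_i}\,u_i^*S(z_i)v_i)_i\simeq(\sqrt{d_i}\,u_i^*\Gamma(z_i)v_i)_i$.
\item For fixed $c<1$, the disk $|z-z_i|\le cd_i$ contains no eigenvalue of $X/\sqrt n$ w.h.p., and the supremum of $\sqrt{d_i}\,|u_i^*S(z)v_i|$ over it is tight.
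\end{enumerate}
\end{prop}

The case $p=2$ is deduced in Appendix~\ref{appB}, and every scale is $8/3$-admissible. So until the end of Section~\ref{secunif} we assume $2<p\le8/3$. Set
\[q:=\frac p2,\quad\kappa:=\frac{1-1/q}8\le\frac1{32},\quad
\vartheta_n:=\big\||x|^2\one_{|x|^2>\log n}\big\|_{L^q},\quad
\eta_*:=n^{-1/2}+\vartheta_nn^{4/p-2}.\]
Since $\vartheta_n\to0$, we have $\eta_*=o(d)$ for every $p$-admissible scale $d$.

\subsection{A recursion over minors}
Let $X_k$ be the upper left $k\times k$ corner of $X$, and $R_k=R_k(\zeta)$ the inverse of the $k\times k$ matrix $1-\zeta X_k/\sqrt n$. We pad both with zeros to size $n\times n$. Let $\F_k=\sigma(X_k)$ and $\E_k=\E[\,\cdot\,|\F_k]$. In estimates for the step from $k$ to $k+1$, all $L^\gamma$ norms are conditional on $\F_k$, and we often drop the index $k$. The new column and row are
\[\bc:=n^{-1/2}\sum_{i\le k}x_{i,k+1}e_i,\qquad\br:=n^{-1/2}\sum_{i\le k}x_{k+1,i}e_i.\]
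To an $\F_k$-measurable matrix $G$ supported in the $k\times k$ corner we associate
\begin{equation}\label{aba}
\alpha:=e_{k+1}+\zeta G\bc,\quad\beta:=e_{k+1}+\zeta G^T\br,\quad
a:=\frac{\zeta x_{k+1,k+1}}{\sqrt n}+\zeta^2\br^TG\bc .
\end{equation}
Note that $\alpha$ and $\beta$ are conditionally independent. For $G=R_k$ and $a\ne1$, block inversion gives $R_{k+1}=R_k+\alpha\beta^T/(1-a)$.

Fix $m\le n$, a number $\eta\in(0,1]$, a set $\mathcal Z$ of points with $|\zeta|\le2$ and $1-|\zeta|^2m/n\ge\eta$, and a set $\mathcal V$ of vectors of norm at most $1$. Both sets have bounded cardinality. Implied constants depend only on these cardinalities, $p$ and $\E|x|^p$. We assume that $\eps:=\eta_*/\eta$ is below a small constant. For $\zeta\in\mathcal Z$ put
\[h_k:=\frac1{1-|\zeta|^2k/n},\quad t_k:=\eta h_k\le1,\quad
\delta_k:=\Big(\frac{h_k}n\Big)^{2\kappa},\quad
\nu_k:=\frac{h_k}n+\sum_{v\in\mathcal V}|v_{k+1}|^2 .\]
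We have $h_{k+1}/h_k=1+|\zeta|^2h_{k+1}/n$. Also $n\eta^2\ge\eps^{-2}$, so $h_k/n\le\eps^2t_k$. Comparison with an integral gives, for fixed $\gamma>0$,
\begin{equation}\label{sums}
\sum_{k<m}t_k^\gamma\nu_k\ll_\gamma1,\qquad
\sum_{k<m}\Big(\frac{\nu_kh_k}n\Big)^{q/2}\le\sum_{k<m}\nu_k\Big(\frac{h_k}n\Big)^{q-1}\ll\eps^{2(q-1)}.
\end{equation}

We regularize the recursion. Let $G_0=0$ and, using \eqref{aba} with $G=G_k$,
\[G_{k+1}:=G_k+\omega\alpha\beta^T,\qquad\omega:=(1-a\one_{|a|\le\delta_k})^{-1}.\]
Then $G_k=R_k$ as long as $|a|\le\delta$ at all earlier steps. Primes denote quantities attached to a second point $\zeta'\in\mathcal Z$. Define
\begin{gather*}
\rho:=\tau_\sharp\zeta\zeta'^\sharp,\qquad K_k:=1+\frac\rho n[G_k,G_k'],\qquad\hat K_k:=\frac1{1-\rho k/n},\\
W_k:=\Tr(G_k^*G_k)^2,\qquad\Phi_k:=\frac1n\sum_i\big(\|G_ke_i\|^p+\|G_k^Te_i\|^p\big).
\end{gather*}
When $\zeta'=\zeta$ and $\sharp$ is conjugation, $K_k$ equals $H_k:=1+|\zeta|^2\|G_k\|^2/n$ and $\hat K_k$ equals $h_k$. In general,
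\begin{gather*}
\E_k[\alpha,\alpha']=\E_k[\beta,\beta']=K_k,\qquad|K_k|\le\sqrt{H_kH_k'},\\
\hat K_{k+1}-\hat K_k=\frac\rho n\hat K_k\hat K_{k+1},\qquad|\hat K_k|\le\sqrt{h_kh_k'}.
\end{gather*}
Let $\sigma$ be the first $k\le m$ (or $\infty$ if there is none) at which one of the following fails for some $\zeta,\zeta'\in\mathcal Z$, some $v,v'\in\mathcal V$ and some choice of $\sharp$.
\begin{enumerate}[label=(C\arabic*)]
\item $|K_k-\hat K_k|\le\eps^\kappa\eta h_kh_k'$.
\item $W_k^{1/2}\le\eps^\kappa n\eta h_k^2$.
\item $\Phi_k\le\eps^{-q/2}h_k^q$.
\item $|[G_kv,G_k'v']-\hat K_k[v,v']_k|\le\eps^{\kappa^2}\sqrt{h_kh_k'}$, and the same for $G_k^T,G_k'^T$.
\end{enumerate}
For $k<\sigma$ and $v\in\mathcal V$, these conditions imply
\begin{equation}\label{apriori}
|H-h|\le\eps^\kappa th,\quad\|Gv\|^2,\|G^Tv\|^2\le2h,\quad\|G\|_{\rm op}^2\le W^{1/2}\le\eps^\kappa nth.
\end{equation}
The Marcinkiewicz--Zygmund inequality, applied twice in the case of $a$, then gives
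\begin{equation}\label{moments}
\|\alpha\|_{L^p},\|\beta\|_{L^p}\ll\sqrt h,\quad
\|\alpha^Tv\|_{L^p},\|\beta^Tv\|_{L^p}\ll\sqrt\nu,\quad
\|a\|_{L^p}\ll\sqrt{h/n}.
\end{equation}
Since $\E_k|a|^2\one_{|a|>\delta}\ll\delta^{2-p}(h/n)^q\le\delta^2h/n$, we also have
\begin{equation}\label{omega}
|\omega-1|\le2\min(|a|,\delta),\qquad\|\omega-1-a\|_{L^2}\ll\delta\sqrt{h/n}.
\end{equation}

We postpone the proofs of the next two lemmas.

\begin{lem}\label{point}
With probability $1-O(\eps^{\kappa^2})$, we have $\sigma=\infty$, and $|a|\le\delta_k$ at every step $k<m$ for every $\zeta\in\mathcal Z$.
\end{lem}

\begin{lem}\label{unif}
Let $\eta=1-|\zeta_0|^2$ be a $p$-admissible scale tending to $0$, and let $\|v\|\le1$ and $|v_k|^2\ll1/k$. There is a deterministic $m_*\in[n/2,4n/5]$, depending only on $n$ and $\eta$, such that w.h.p.\ the following holds for all $|\zeta-\zeta_0|\le\eta/10$ and all $m_*\le k\le n$. The matrix $R_k$ exists, $\|R_k\|^2/n+\|R_kv\|^2\ll h_k$, and, if $k<n$, the quantity $a$ associated with $R_k$ satisfies $|a|\le1/2$.
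\end{lem}

\subsection{Proof of Proposition~\ref{clt}}
We may assume $\|u_i\|,\|v_i\|\le1$, and we pass to subsequences freely. Let $\mathcal V$ consist of the $\bar u_i$ and $v_i$. Conjugation by a permutation matrix preserves the law of $X$, so we may assume that $\sum_{v\in\mathcal V}|v_k|^2$ is nonincreasing in $k$. It is then $O(1/k)$.

\subsubsection{Step 1: proof of (i)}
Take $m=n$, $\mathcal Z=\{0\}\cup\{1/z_i\}$, $\eta_\zeta:=1-|\zeta|^2$ and $\eta=\min_\zeta\eta_\zeta$. Then $\eps\to0$. In this step we write $t_k$ for the larger quantity $\eta_\zeta h_k$, for which \eqref{sums} and \eqref{apriori} remain valid. By Lemma~\ref{point} we may replace $R_k$ by $G_k$ and multiply the $k$th increment below by $\one_{k<\sigma}$.

For $u,v\in\mathcal V$ let $s_k(\zeta):=u^TX_kR_kv$. Then $s_n(\zeta)=u^TS(1/\zeta)v$ and $s_n(0)=u^TXv$. For $L:=\lfloor\log n\rfloor$, the Neumann series shows that $s_L(\zeta)-s_L(0)\to0$ in probability. Put $f=Gv$, $\tilde f=G^Tu$ and
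\[M_k:=\sqrt n\big(v_{k+1}\bc^T\tilde f+u_{k+1}\br^Tf+\zeta(\bc^T\tilde f)(\br^Tf)\big).\]
Then $\E_kM_k=0$ and $\|M_k\|_{L^p}\ll\sqrt{h\nu}$. Since $\zeta s_k=\sqrt n(u^TR_kv-\sum_{i\le k}u_iv_i)$, for $\zeta\ne0$ we have
\[s_{k+1}-s_k=M_k+aM_k+\frac{\sqrt n}\zeta u_{k+1}v_{k+1}a+\frac{\sqrt n}\zeta(\alpha^Tu)(\beta^Tv)(\omega-1-a).\]
We claim that the last three terms, multiplied by $\sqrt{\eta_\zeta}$ and summed over $k\ge L$, tend to $0$ in probability. Recall that $|\zeta|$ is bounded below.

First, $\E_k[aM_k]=\zeta^3\tau^2n^{-3/2}f^TG\tilde f$. By \eqref{apriori}, $\sqrt{\eta_\zeta}\,\E_k[aM_k]\ll\eps^{\kappa/2}th/n$, which sums to $o(1)$. Also $\sqrt{\eta_\zeta}\|aM_k\|_{L^q}\ll\sqrt{\nu h/n}$, so the centered terms are negligible by \eqref{sums} and Lemma~\ref{rec}(ii) below. The next term is a martingale difference with normalized variance $O(k^{-2})$. The last has normalized $L^1$ norm $O(\delta\sqrt t\,\nu)$, by \eqref{moments}, \eqref{omega} and Cauchy--Schwarz. This proves the claim. For $\zeta=0$ the increment is $M_k+u_{k+1}v_{k+1}x_{k+1,k+1}$, and the second term is again negligible.

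Now take a second triple $(\zeta',u',v')$. Write $P_k=[u,u']_k$, $Q_k=[v,v']_k$, and $\nabla$ for the forward difference in $k$. Independence of $\bc$ and $\br$ gives
\[\E_kM_kM_k'^\sharp=\tau_\sharp\Big([\tilde f,\tilde f']\nabla Q_k+[f,f']\nabla P_k+\frac\rho n[f,f'][\tilde f,\tilde f']\Big).\]
Use (C4), the identity $\nabla\hat K_k=\rho\hat K_k\hat K_{k+1}/n$, and $\nabla P_k,\nabla Q_k=O(1/L)$. Uniformly in $k\ge L$, the right side equals $\tau_\sharp\nabla(\hat KPQ)_k+o(1)\sqrt{hh'\nu\nu'}$. By \eqref{sums} and $\hat K_L\to1$, we get, in probability,
\begin{equation}\label{bracket}
\sqrt{\eta_\zeta\eta_{\zeta'}}\sum_{k=L}^{n-1}\E_kM_kM_k'^\sharp
=\sqrt{\eta_\zeta\eta_{\zeta'}}\,\tau_\sharp\Big(\frac{P_nQ_n}{1-\rho}-P_LQ_L\Big)+o(1).
\end{equation}
Moreover $\sum_{k\ge L}\E_k|\sqrt{\eta_\zeta}M_k|^p\ll\max_{k\ge L}\nu_k^{q-1}\to0$.

Pass to a subsequence on which the $\eta_\zeta$ and the right sides of \eqref{bracket} converge. A martingale array satisfying Lyapunov's condition, whose conditional covariances converge in probability to constants, is asymptotically Gaussian \cite[Corollary 3.1]{HH}. So the variables $\sqrt{\eta_\zeta}(s_n(\zeta)-s_L(\zeta))$ are jointly asymptotically Gaussian with covariances \eqref{bracket}. The same holds after conditioning on any events in $\F_L$ with probabilities bounded below. These variables are therefore asymptotically independent of the $s_L(0)$.

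Since $\rho=0$ when $\zeta\zeta'=0$, formula \eqref{bracket} shows that the Gaussian limits of $\sqrt{\eta_\zeta}(s_n(\zeta)-s_n(0))$ are uncorrelated with those of $s_n(0)-s_L(0)$, for both choices of $\sharp$. They are thus independent of the limits of the $s_n(0)$. Their own covariances are the limits of
\[\sqrt{\eta_\zeta\eta_{\zeta'}}\,\frac{\tau_\sharp\rho}{1-\rho}[u,u'][v,v'].\]
These are exactly the covariances of $\sqrt{\eta_\zeta}\sum_{j\ge2}\zeta^{j-1}u^T\mathcal N_jv$. This proves (i).

\subsubsection{Step 2: proof of (ii)}
If $d_i$ is bounded below, use Lemma~\ref{macro} in Appendix~\ref{appB}. Otherwise assume $d_i\to0$. By a covering with boundedly many disks, it suffices to treat $|\zeta-\zeta_0|\le\eta/20$, with $\zeta_0$ and $\eta$ as in Lemma~\ref{unif}. Let $\Omega$ be the event of that lemma for both $(X,v)$ and $(X^T,u)$. On $\Omega$ there is no eigenvalue in the region, and
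\[s_{k+1}-s_k=M_k+\frac{\sqrt n}\zeta(\alpha^Tu)(\beta^Tv)\frac a{1-a},\]
where now $G=R_k$. Insert the $\F_k$-measurable indicator that the norm bounds of Lemma~\ref{unif} hold at time $k$. These bounds suffice for \eqref{moments} and for $\|M_k\|_{L^2}\ll\sqrt{h\nu}$. Hence, uniformly in $|\zeta-\zeta_0|\le\eta/10$,
\[\sqrt\eta\,\E\one_\Omega|s_n(\zeta)-s_{m_*}(\zeta)|\ll\Big(\sum_kt_k\nu_k\Big)^{1/2}+\sum_k\sqrt{t_k}\,\nu_k\ll1.\]
Cauchy's formula bounds the expected supremum on the disk of half the radius. Finally, the supremum of $|s_{m_*}|$ is tight by Lemma~\ref{macro}, applied to $X_{m_*}$ at the points $\zeta\sqrt{m_*/n}$. \qed

\section{Proof of Lemma~\ref{point}}\label{secpoint}
We begin with a maximal inequality and a concentration bound.

\begin{lem}\label{rec}
Let $\pi_k,w_k\ge0$ be deterministic with $\sum_k\pi_k\ll1$, and let $(Z_k)$ be adapted.
\begin{enumerate}[label=(\roman*)]
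\item If $Z_k\ge0$ and $\E_kZ_{k+1}\le(1+\pi_k)Z_k+w_k$, then $\P(\max Z_k>y)\ll(\E Z_0+\sum w_k)/y$.
\item Suppose $Z_0=0$ and $Z_{k+1}=\mu_kZ_k+\xi_k$, where $\mu_k$ is $\F_k$-measurable, $|\mu_k|\le1+\pi_k$ and $\|\xi_k\|_{L^\gamma}\le w_k$. Assume that $\gamma=1$, or that $1<\gamma\le2$ and $\E_k\xi_k=0$. Then $\P(\max|Z_k|>y)\ll(\sum w_k^\gamma)^{1/\gamma}/y$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), $Z_k/\prod_{j<k}(1+\pi_j)+\sum_{j\ge k}w_j$ is a nonnegative supermartingale. For (ii), apply (i) to $|Z_k|^\gamma$, using $|z+\xi|^\gamma\le|z|^\gamma+\gamma|z|^{\gamma-2}\Re(\bar z\xi)+C|\xi|^\gamma$ when $\gamma>1$, and take the $\gamma$th root of the resulting bound.
\end{proof}

We call $(\sum w_k^\gamma)^{1/\gamma}$ the \emph{cost} of the forcing $\xi_k$. By linearity, the costs of boundedly many forcing terms add, even if their exponents differ.

From now on $k<\sigma\wedge m$, all processes are frozen at time $\sigma\wedge m$, and $|\zeta|\ge|\zeta'|$, so that $h\ge h'$. Put $\psi_k:=t_k\sqrt{\log n}+\eps^{1/2}\eta n^{1-1/q}$. Since $\sum t_k^q\ll n\eta$ by \eqref{sums}, and $n\eta\ge\sqrt n/\eps$,
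\begin{equation}\label{psi}
\Big(\sum_k\psi_k^q\Big)^{1/q}\ll n\eta\big(\sqrt{\log n}\,(n\eta)^{-8\kappa}+\eps^{1/2}\big)\ll\eps^{8\kappa}n\eta .
\end{equation}

\begin{lem}\label{conc}
We have $\|[\alpha,\alpha']-K\|_{L^q}\ll\sqrt{hh'}\min(\psi,(\eps^\kappa t)^{8\kappa})$, and the same for $\beta$.
\end{lem}
\begin{proof}
Let $B=\zeta\zeta'^\sharp G^TG'^\sharp/(n\sqrt{hh'})$ and $x_i=x_{i,k+1}$. We must bound the centered form $\sum_{i,j}B_{ij}x_ix_j^\sharp-\tau_\sharp\Tr B$. Cauchy--Schwarz and (C1)--(C3) give
\[\|B\|\ll\eps^\kappa t,\qquad\sum_i|B_{ii}|\ll1,\qquad\sum_i|B_{ii}|^q\ll\eps^{-q/2}n^{1-q}.\]
The off-diagonal part has $L^2$ norm $O(\|B\|)$. By von Bahr--Esseen, the diagonal part has $L^q$ norm $\ll(\sum|B_{ii}|^q)^{1/q}\ll\|B\|^{1-1/q}$. This gives the second bound.

For the first, split $x_ix_i^\sharp$ according to whether $|x_i|^2\le\log n$, and center both pieces. The bounded piece has variance at most $\log n$ and contributes $O(\|B\|\sqrt{\log n})$. The other contributes $O(\vartheta_n\eps^{-1/2}n^{1/q-1})$. It remains to note that $\vartheta_n\le\eps\eta n^{2-2/q}$, by the definition of $\eps$.
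\end{proof}

By conditional independence it follows that, with $\Xi:=\|\alpha\|^2\|\beta\|^2/H^2$,
\begin{equation}\label{Xi}
\|[\alpha,\alpha'][\beta,\beta']-K^2\|_{L^q}\ll\psi hh',\qquad\|\Xi-1\|_{L^q}\ll\psi .
\end{equation}
We now bound the probability that each condition fails at time $\sigma$.

\subsection{Condition (C1)}
Let $Z_k=(K_k-\hat K_k)/(\eta h_kh_k')$. Expanding $[G_{k+1},G_{k+1}']$ gives
\[Z_{k+1}=\mu_kZ_k+\frac{\rho\,(\xi^{(1)}+\dots+\xi^{(4)})}{n\eta h_{k+1}h_{k+1}'},\qquad
\mu_k=\Big(1+\frac\rho n(K_k+\hat K_k)\Big)\frac{h_kh_k'}{h_{k+1}h_{k+1}'},\]
where
\begin{align*}
\xi^{(1)}&=[\alpha,\alpha'][\beta,\beta']-K^2,&
\xi^{(2)}&=(\omega\omega'^\sharp-1)[\alpha,\alpha'][\beta,\beta'],\\
\xi^{(3)}&=\omega[\alpha\beta^T,G']+\omega'^\sharp[G,\alpha'\beta'^T],&
\xi^{(4)}&=\hat K_k(\hat K_k-\hat K_{k+1}).
\end{align*}
By the arithmetic-geometric mean inequality and \eqref{apriori},
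\[|\rho|(|K|+|\hat K|)\le|\zeta|^2h+|\zeta'|^2h'+O(th).\]
Hence $|\mu_k|\le1+O(th/n)$, and Lemma~\ref{rec} applies.

The term $\xi^{(1)}$ is centered, and costs $O(\eps^{8\kappa})$ by \eqref{Xi} and \eqref{psi}.

Next, $\xi^{(2)}\ll hh'(\Xi+\Xi')|\omega\omega'^\sharp-1|$. Since $q/(q-1)\ge4$, \eqref{omega} gives $\E_k|\omega\omega'^\sharp-1|^{q/(q-1)}\ll\delta h/n$. Writing $\Xi=1+(\Xi-1)$ and using H\"older's inequality,
\[\E_k|\xi^{(2)}|\ll hh'\big(\sqrt{h/n}+\psi\,(\delta h/n)^{1-1/q}\big).\]
We have $\sum\sqrt{h_k/n}\ll\sqrt n\le\eps n\eta$ and $\sum\delta_kh_k/n\ll1$. By H\"older's inequality in $k$ and \eqref{psi}, the cost is $O(\eps^{8\kappa})$.

In $\xi^{(3)}$, the variable $[\alpha\beta^T,G']=\zeta^2\bc^TG^TG'^\sharp G^T\br$ is centered. Its $L^2$ norm is
\[\ll W^{1/2}\|G'\|_{\rm op}/n\le\eps^{3\kappa/2}\,n\eta hh'\sqrt{th/n}.\]
So it costs $O(\eps^{3\kappa/2})$ with $\gamma=2$. Its product with $\omega-1$ gains a factor $\sqrt{h/n}$ in $L^1$, and has the same cost with $\gamma=1$. The other half of $\xi^{(3)}$ obeys the same bounds.

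Finally $\xi^{(4)}\ll(hh')^{3/2}/n$ costs $O(1/(n\eta^2))=O(\eps^2)$. The total cost is $O(\eps^{3\kappa/2})$, so (C1) fails with probability $O(\eps^{\kappa/2})$.

\subsection{Condition (C2)}
Let $\Delta=\omega\alpha\beta^T$. Expand $\Tr((G+\Delta)^*(G+\Delta))^2$, using that $\Delta$ has rank one and that $2\|\Delta\|^2|\Tr G^*\Delta|\le\|\Delta\|^4+|\Tr G^*\Delta|^2$. This gives $W_{k+1}\le W^++3\|\Delta\|^4$, where
\[W^+:=W+4\Re\Tr(G^*GG^*\Delta)+2\|G^*\Delta\|^2+2\|\Delta G^*\|^2+4|\Tr G^*\Delta|^2 .\]
Note that $W^+\ge\Tr(G^*G+G^*\Delta+\Delta^*G)^2\ge0$. By \eqref{apriori} and \eqref{omega},
\begin{gather*}
\E_k\|G^*\Delta\|^2,\ \E_k\|\Delta G^*\|^2\le(1+C\delta)|\zeta|^2WH/n,\\
\E_k|\Tr G^*\Delta|^2\ll W\|G\|_{\rm op}^2/n^2\le Wth/n.
\end{gather*}
The variable $\Tr(G^*GG^*\alpha\beta^T)$ is centered, with $L^2$ norm $O(W\|G\|_{\rm op}/n)$. Its product with $\omega$ therefore has mean $O(W\sqrt t\,h/n)$. Altogether
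\[\E_kW^+\le W\big(1+4|\zeta|^2h/n+Ct^{2\kappa}h/n\big).\]

Also $\|\Delta\|^4\ll h^4\Xi^2$. By \eqref{Xi} and \eqref{psi}, the probability that $\Xi>n\eta$ at some step is $O(\eps^{8\kappa})$. Let $Z_k=W_k/(n\eta h_k^2)^2$, set equal to $0$ after the first such step. Since $W^+\ge0$ and $(h_{k+1}/h_k)^4\ge1+4|\zeta|^2h_k/n$,
\[\E_kZ_{k+1}\le(1+Ct^{2\kappa}h/n)Z_k+C(n\eta)^{-2}\big(1+(n\eta)^{2-q}\psi^q\big).\]
The last terms sum to $O(\eps^{8\kappa})$. By Lemma~\ref{rec}(i), (C2) fails with probability $O(\eps^{6\kappa})$.

\subsection{Condition (C3)}
For $i\le k$, the column $f=Ge_i$ becomes $f+g$, where $g=\omega\zeta(\br^Tf)\alpha$. We may assume $f\neq0$. The inequality $(1+y)^q\le1+qy+C\min(y^2,|y|^q)$ for $y\ge-1$ gives
\[\|f+g\|^p\le\|f\|^p+q\|f\|^{p-2}\big(2\Re f^*g+\|g\|^2\big)+C\|f\|^{p-4}|f^*g|^2+C\|g\|^p.\]
Here $f^*g/\omega=\zeta^2(\br^Tf)(f^*G\bc)$ is centered, with $L^2$ norm $O(\|f\|^2\sqrt{th/n})$. Thus $\E_kf^*g\ll\|f\|^2\sqrt t\,h/n$. Further, $\E_k\|g\|^2\le(1+C\delta)|\zeta|^2\|f\|^2H/n$ and $\E_k\|g\|^p\ll\|f\|^p(h/n)^q$. Hence
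\[\E_k\|f+g\|^p\le\|f\|^p\big(1+q|\zeta|^2h/n+Ct^{2\kappa}h/n\big).\]
The new column $\omega\alpha$ has $p$th moment $O(h^q)$, and rows behave in the same way. So $\Phi_k/h_k^q$ satisfies Lemma~\ref{rec}(i) with $w_k\ll1/n$, and (C3) fails with probability $O(\eps^{q/2})$.

\subsection{Condition (C4)}
Let $f=Gv$, $f'=G'v'$, $b=\beta^Tv$ and $b'=\beta'^Tv'$. Then $G_{k+1}v=f+\omega b\alpha$ and $\E_kbb'^\sharp=v_{k+1}v_{k+1}'^\sharp+\rho[f,f']/n$. Put $Z_k=([f,f']-\hat K_k[v,v']_k)/\sqrt{h_kh_k'}$. Then
\[Z_{k+1}=\mu_kZ_k+\frac{\xi^{(1)}+\xi^{(2)}+\xi^{(3)}}{\sqrt{h_{k+1}h_{k+1}'}},\qquad
\mu_k=\Big(1+\frac\rho n\hat K_{k+1}\Big)\sqrt{\frac{h_kh_k'}{h_{k+1}h_{k+1}'}},\]
where $|\mu_k|\le1$ by Cauchy--Schwarz, and now
\begin{gather*}
\xi^{(1)}=\hat K_{k+1}(bb'^\sharp-\E_kbb'^\sharp),\qquad
\xi^{(2)}=bb'^\sharp\big(\omega\omega'^\sharp[\alpha,\alpha']-\hat K_{k+1}\big),\\
\xi^{(3)}=\omega b[\alpha,f']+(\omega'b')^\sharp[f,\alpha'].
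\end{gather*}
We have $\|bb'^\sharp-\E_kbb'^\sharp\|_{L^q}\ll\sqrt{\nu h/n}$, so $\xi^{(1)}$ costs $O(\eps^{16\kappa})$ by \eqref{sums}. The last factor of $\xi^{(2)}$ is
\[\ll\delta|[\alpha,\alpha']|+|[\alpha,\alpha']-K_k|+|K_k-\hat K_k|+|\hat K_k-\hat K_{k+1}|.\]
This bound does not involve $\br$. By Lemma~\ref{conc} and (C1), its mean is $O(\sqrt{hh'}(\eps^\kappa t)^{2\kappa})$. As $\E_k|bb'|\ll\nu$, the cost of $\xi^{(2)}$ is $O(\eps^{2\kappa^2})$. Finally, $b[\alpha,f']$ and $b'^\sharp[f,\alpha']$ are centered, with $L^2$ norm $O(\sqrt{\eps^\kappa t\nu hh'})$ by \eqref{apriori}. Splitting $\omega=1+(\omega-1)$ as before, $\xi^{(3)}$ costs $O(\eps^{\kappa/2})$. The transposed condition is symmetric. So (C4) fails with probability $O(\eps^{\kappa^2})$.

\smallskip
We have shown that $\P(\sigma\le m)\ll\eps^{\kappa^2}$. Before time $\sigma$, Markov's inequality gives $\P(|a|>\delta\mid\F_k)\ll(h/n)^{1+(q-1)/2}$, which sums to $O(\eps^{q-1})$. This proves Lemma~\ref{point}. \qed

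\section{Proof of Lemma~\ref{unif}}\label{secunif}
The probability in Lemma~\ref{point} is too weak for a union bound over a fine net. Instead we propagate a bound on the derivative in $\zeta$ through dyadic blocks of time, and renew it by Cauchy's estimate at the start of each block.

Let $\varrho_j=2^j\eta$, and let $J$ be the largest integer with $\varrho_J\le1/2$. Put $m_0=n$, $m_j=n-\lfloor n\varrho_j\rfloor$ for $1\le j\le J$, and $m_*=m_J$. Let $\D_j=\{|\zeta-\zeta_0|\le\varrho_j/10\}$. For large $n$ and $\zeta\in\D_j$,
\begin{equation}\label{geom}
1-|\zeta|^2k/n\ge\varrho_j/4\quad(k\le m_j),\qquad1-|\zeta|^2k/n\le4\varrho_j\quad(k\ge m_{j+1}).
\end{equation}
Fix $j<J$ and write $\varrho=\varrho_j$, $N=n\varrho$, $\eps_j=4\eta_*/\varrho$ and $L=\eps_j^{-\kappa^2/2}$. Note that $N\ge\eps_j^{-2}$. Let $E$ be the $n\times(n+1)$ matrix $(1,\sqrt n\,v)$, and put $Y_k=\sqrt{\varrho/n}\,R_kE$. For $L_0\ge10$, let $\mathcal E_j$ be the event that $R_{m_{j+1}}$ exists and $\|Y_{m_{j+1}}\|\le L_0$ throughout $\D_{j+1}$.

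We claim that on $\mathcal E_j$, outside an event of probability $O(L_0^2/L)$,
\begin{equation}\label{block}
R_k\text{ exists and }\|Y_k\|\le10\text{ on }\D_j\qquad(m_{j+1}\le k\le m_j),
\end{equation}
and $|a|\le1/2$ on $\D_j$ at each step of this block.

The claim implies the lemma. Indeed, by Lemma~\ref{macro} for $X_{m_J}$ and \eqref{geom}, $\liminf_n\P(\mathcal E_{J-1})\to1$ as $L_0\to\infty$. Statement \eqref{block} implies $\mathcal E_{j-1}$, and $\sum_j\eps_j^{\kappa^2/2}\to0$. Finally, $1/\varrho_j\ll h_k$ in the $j$th block.

To prove the claim, parametrize $\partial\D_j$ by the angle $\phi$, and denote $\partial_\phi$ by a dot. Suprema below are over this circle. By the maximum principle they also control holomorphic functions on $\D_j$. Put
\[Z_k:=1+\int_0^{2\pi}\|\dot Y_k\|^2d\phi,\qquad\Delta:=\sqrt{\varrho/n}\,\alpha\beta^TE,\]
with $\alpha,\beta,a$ associated with $R_k$. Let $\chi$ be the indicator that $\sup|a|\le1/2$ and $\sup\|\Delta\|\le1$, and in this section let $\omega=\chi/(1-a)$. If $\chi=1$, then $R_{k+1}$ exists on $\D_j$ and $Y_{k+1}=Y_k+\omega\Delta$. Start at time $m_{j+1}$ on $\mathcal E_j$. Stop at the first $k$ with $Z_k>L$ or $\sup\|Y_k\|>10$. Kill the process, setting $Z=0$ from then on, if an earlier step has $\chi=0$.

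Consider a step before stopping or killing, and put $y=1+\|\dot Y_k(\phi)\|$. We have $\beta^TE=e_{k+1}^TE+\zeta\sqrt{n/\varrho}\,\br^TY_k$, and $\|e_{k+1}^TE\|\ll1$ because $k\ge n/2$. So $\alpha$ and $\beta^TE$ have $L^p$ norms $O(\varrho^{-1/2})$, and their derivatives have $L^p$ norms $O(y\varrho^{-1/2})$. Using the independence of $\bc$ and $\br$, at each $\phi$ we obtain
\[\|a\|_{L^p},\|\Delta\|_{L^p}\ll N^{-1/2},\qquad\|\dot a\|_{L^p},\|\dot\Delta\|_{L^p}\ll yN^{-1/2}.\]
The inequality $\sup\|f\|\ll\int(\|f\|+\|\dot f\|)d\phi$, with those of Minkowski and Markov, yields
\[\P(\chi=0\mid\F_k)\ll(L/N)^q\le N^{-1-(q-1)/2}.\]
The block has at most $2N$ steps, so killing has probability $O(1/L)$. It also follows that $\|\omega-1\|_{L^2}\ll N^{-1/2}$.

The derivative of the increment is $\xi=\omega\dot\Delta+\omega^2\dot a\Delta$. Since $\chi\|\Delta\|\le1$, we have $\E_k\|\xi\|^2\ll y^2/N$. Since $\E_k\Delta$ does not depend on $\zeta$, we have $\E_k\dot\Delta=0$. Hence
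\[\|\E_k\xi\|\ll\|\omega-1\|_{L^2}\|\dot\Delta\|_{L^2}+\|\dot a\|_{L^2}\|\Delta\|_{L^2}\ll y/N.\]
Expanding $\|\dot Y_k+\xi\|^2$ and integrating gives $\E_kZ_{k+1}\le(1+C/N)Z_k$. Cauchy's estimate gives $Z_{m_{j+1}}\ll L_0^2$. By Lemma~\ref{rec}(i), we stop with $Z_k>L$ with probability $O(L_0^2/L)$.

It remains to consider stopping with $Z_k\le L$ and $\sup\|Y_k\|>10$. Then $\|Y_k(\phi)-Y_k(\phi')\|^2\le L|\phi-\phi'|$, so $\|Y_k\|>7$ on an arc of angular length $1/L$. Apply Lemma~\ref{point} at a fixed point of the circle, with $m=m_j$ and $\varrho/4$ in place of $\eta$. With probability $1-O(L^{-2})$, it gives throughout the block
\[\|Y_k\|^2\le\varrho\,(2h_k/|\zeta|^2+2h_k)\le40 .\]
By Fubini's theorem and Markov's inequality, the set of angles where this fails has measure at least $1/L$ with probability $O(1/L)$. This proves the claim. \qed

\section{Proofs of Theorems~\ref{main} and~\ref{jordan}}\label{secthm}
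By \eqref{res} and Sylvester's determinant identity, the eigenvalues of $X/\sqrt n+VTU^*$ outside $\Lambda(X/\sqrt n)\cup\{0\}$ are, with multiplicity, the zeros of
\begin{equation}\label{deteq}
\det\Big(z-U^*VT-\frac{U^*S(z)VT}{z\sqrt n}\Big).
\end{equation}
We also need a nondegeneracy statement.

\begin{lem}\label{nondeg}
Let $d=|z|-1$ be a scale, and let $U,V$ be $n\times r$ matrices with singular values bounded away from $0$ and $\infty$. If $\Sigma$ is a subsequential limit in law of $\sqrt d\,U^*\Gamma(z)V$, and $\Pi$ is a nonzero polynomial on $\C^{r\times r}$, then $\Pi(\Sigma)\ne0$ almost surely.
\end{lem}
\begin{proof}
Viewed as a vector, $\Sigma$ has the law of $\Sigma_0+Bg$, where $g$ is a standard real Gaussian vector independent of $\Sigma_0$ and $B$ is a complex matrix. The covariance $BB^*$ is the limit of $d/(|z|^2-1)$ times a tensor product of two Gram matrices, so it is positive definite. Thus $B$ is onto as a complex linear map. Given $\Sigma_0$, the polynomial $\Pi(\Sigma_0+B\,\cdot)$ is nonzero, and its real zeros form a null set.
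\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Choose $c<1$ such that $\{|w|<c\}$ contains the supports of the $\varphi_i$. On this disk consider the functions $\sqrt{d_i}\,U^*S(z_i+\ell_iw)V$, where $d_i=|z_i|-1$, and their analogues with $\Gamma$ in place of $S$. By Montel's theorem both families are tight: the first by Proposition~\ref{clt}(ii), the second because its second moments are locally bounded. By Proposition~\ref{clt}(i), every subsequence has a further one along which both converge in law to the same limit $(\Sigma_i)_i$.

With $z=z_i+\ell_iw$, define
\[\Pi_{i,n}(w,M):=\det\big(z^2-zU^*VT-MT/\sqrt{nd_i}\big).\]
This polynomial in $w$ and the entries of $M$ has bounded degree. It is nonzero, as one sees at $M=0$. Substituting the two families for $M$ gives $z^r$ times \eqref{deteq} and $z^r\mathcal D(z)$ respectively.

Divide $\Pi_{i,n}$ by a coefficient of largest modulus, and pass to a subsequence on which it converges to some $\Pi_i\neq0$. The two normalized determinants then converge in law, jointly in $i$, to the same function $\Pi_i(w,\Sigma_i(w))$. Apply Lemma~\ref{nondeg} at a point $w$ with $\Pi_i(w,\cdot)\ne0$. It shows that this limit is almost surely not identically zero. By Hurwitz's theorem, summing $\varphi_i$ over the zeros is continuous at every such function. So both sides of \eqref{compare} have the same limit along the subsequence.
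\end{proof}

\begin{proof}[Proof of Theorem~\ref{jordan}(i) and (ii)]
The singular values of $U_\theta$ and $V_\theta$ are bounded below, since $U_\theta^*V_\theta=1$. Lemma~\ref{nondeg} gives the assertion on minors.

Fix $\theta$ and put $y=z-\theta$ and $\gamma=(n\eta_\theta)^{-1/2}$. Write $O_P(\cdot)$ for a bound with a tight random constant. Take a singular value decomposition $A'=V'T'U'^*$ with $T'$ invertible, so that $U_\theta^*V'=0$ and $U'^*V_\theta=0$. Use \eqref{deteq} with $U=(U_\theta,U')$, $V=(V_\theta,V')$ and $T=J_\theta\oplus T'$. Then $U^*VT=J_\theta\oplus U'^*V'T'$.

For small $c$, on the disk $|y|\le c\eta_\theta$ the matrix $z-U'^*V'T'$ has a bounded inverse, and the random term in \eqref{deteq} is $O_P(\gamma)$ by Proposition~\ref{clt}(ii). Eliminating this block leaves
\[z-J_\theta-\frac{U_\theta^*S(z)V_\theta J_\theta}{z\sqrt n}+O_P(\gamma^2).\]
The first column of block $b$ in $V_\theta J_\theta$ is $\theta v_b$. By Lemma~\ref{lidskii}, the eigenvalues in the disk are w.h.p.\ the zeros of
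\begin{equation}\label{reduced}
\det\big(\diag(y^{k_b})-\gamma\Psi(z)\big),\qquad
\Psi_{bb'}(z)=\sqrt{\eta_\theta}\,u_b^*S(z)v_{b'}+O_P(|y|+\gamma),
\end{equation}
where $\Psi$ is holomorphic.

The condition $n\eta_\theta^{2k+1}\to\infty$ means that $\gamma^{1/k}=o(\eta_\theta)$. By Proposition~\ref{clt} and Cauchy's estimate, $\Psi(\theta+\gamma^{1/k}w)$ converges in law to the constant function $F^\theta$, locally uniformly in $w$ and jointly in $(\theta,k)$. Set $y=\gamma^{1/k}w$ in \eqref{reduced} and divide row $b$ by $\gamma^{\min(k_b,k)/k}$. The determinant converges to
\[w^{\sum_{j<k}jm_{\theta,j}}\det\big(-F^\theta|_{k_b,k_{b'}>k}\big)\det(w^k-F^{\theta,k}).\]
Hurwitz's theorem gives (i). In (ii), $\gamma|y|^{-k_b}\to0$ on $|y|=c\eta_\theta$ for every $b$. By Rouch\'e's theorem, \eqref{reduced} has $\sum_bk_b$ zeros in the disk w.h.p.
\end{proof}

In example (iii) of Subsection~\ref{discussion}, $\eta_\theta\to0$. The same argument then gives \eqref{reduced} for $z=\theta+\eta_\theta w$ with $w$ in any compact subset of $\{\Re w>-1/2\}$. Dividing by $\gamma$ and applying Proposition~\ref{clt} gives the limit $sw^k-g(w)$ stated there.

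\begin{proof}[Proof of Theorems~\ref{main}(ii) and~\ref{jordan}(iii)]
We hide part of the variance of $x$ in values too rare to appear in the matrix. Let $\xi_0$ be a uniform sign. Suppose that bounded, independent, symmetric real variables $\xi_0,\dots,\xi_{j-1}$ have been chosen, and let $\sigma_j^2$ be the variance of their sum. Let $X^{(j)}$ and $S^{(j)}$ correspond to the atom $(\xi_0+\dots+\xi_{j-1})/\sigma_j$.

There is $C_j\ge1$ such that, for all $n\ge C_j$ and all $d'\in[d_n,3]$, the following has probability at least $1-1/j$: the disk $|z-1-d'|\le d'/2$ contains no eigenvalue of $X^{(j)}/\sqrt n$, and on it
\[|S^{(j)}_{11}|+|S^{(j)}_{21}|\le C_j/\sqrt{d'}.\]
Otherwise a sequence of violating pairs $(n,d')$ would contradict Proposition~\ref{clt}(ii) with exponent $8/3$.

For an integer $n_j\ge\max(C_j,2n_{j-1})$, with $n_0=1$, let $\xi_j$ be an independent symmetric three-valued variable with
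\[\P(\xi_j\ne0)=\frac1{jn_j^2},\qquad\E\xi_j^2=jC_j^2d_{n_j}.\]
Then $\E|\xi_j|^p=j^{p-1}C_j^p(n_j^{2-4/p}d_{n_j})^{p/2}$. Since $d$ is not $p$-admissible, we can choose $n_j$ so that $\|\xi_j\|_{L^p}\le2^{-j}$. In particular $d_{n_j}\le4^{-j}$. Let $\sigma^2\le2$ be the variance of $\sum_{j\ge0}\xi_j$, and put $x=\sum_j\xi_j/\sigma\in L^p$.

Take $n=n_j$ and $\theta=1+d$. With probability at least $1-2/j$, no $\xi_i$ with $i\ge j$ contributes to any entry of $X$. Then $X=sX^{(j)}$ and $S(z)=sS^{(j)}(z/s)$, where $s=\sigma_j/\sigma$. Put $d'=\theta/s-1\le3$. We have $d'\ge d/s$ and $d'\ge1-s\ge jC_j^2d/4$. Hence, with probability at least $1-3/j$, the disk $|z-\theta|\le d/2$ contains no eigenvalue of $X/\sqrt n$, and on it
\begin{equation}\label{hidden}
\sqrt d\,(|S_{11}|+|S_{21}|)\le2/\sqrt j .
\end{equation}

For $A=\sqrt{nd}\,e_1e_2^*$, the zeros of \eqref{deteq} solve $z^2=\sqrt d\,S_{21}(z)$. By \eqref{hidden} there are none in the disk w.h.p. The zeros of $\mathcal D$ solve $z^2=\sqrt d\,\Gamma_{21}(z)$. The right side is real on the real axis. Its values at $\theta$ and $\theta+d/4$ converge to a Gaussian vector with variances $1/2$ and $2/5$ and covariance $4/9$, which is nondegenerate. By the intermediate value theorem, $\mathcal D$ has a zero in $[\theta,\theta+d/4]$ with probability bounded below. So \eqref{compare} fails.

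Now let $A=\theta e_1e_1^*$ and $nd^3\to\infty$. The equation is $z-\theta=\theta S_{11}(z)/(z\sqrt n)$. By Rouch\'e's theorem and \eqref{hidden}, it has w.h.p.\ one solution $\lambda$ in the disk, and $\sqrt{n\eta_\theta}(\lambda-\theta)\to0$ in probability along $(n_j)$. But $F_n^\theta$ converges along $(n_j)$ to a standard real Gaussian.
\end{proof}

\appendix
\section{}\label{appA}
The following is the elimination step behind Lidskii's theorem; see \cite{MBO}.

\begin{lem}\label{lidskii}
Let $J_0$ be a nilpotent Jordan matrix with blocks $b$ of sizes $k_b$. For bounded $y$ and sufficiently small $B$, $\det(y-J_0-B)$ is a nonvanishing holomorphic factor times $\det(\diag(y^{k_b})-\tilde B)$. Here $\tilde B$ is holomorphic in $(y,B)$. Up to an error $O(\|B\|(|y|+\|B\|))$, its entry $\tilde B_{bb'}$ is the entry of $B$ in the last row of block $b$ and the first column of block $b'$.
\end{lem}
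\begin{proof}
Delete the last row and the first column of each block of $y-J_0$. What remains is triangular with diagonal $-1$, so it has a bounded inverse. Its Schur complement in $y-J_0$ is $\diag(y^{k_b})$, and the two off-diagonal blocks of this partition are $O(|y|)$. Now form the same Schur complement in $y-J_0-B$.
\end{proof}

\section{}\label{appB}
Here only $\E|x|^2=1$ is assumed. Let $R=(1-\zeta X/\sqrt n)^{-1}$, let $\|u\|,\|v\|\le1$, and fix $c<1$.

\begin{lem}\label{macro}
W.h.p., $R$ exists on $|\zeta|\le c$. The suprema of $|u^TXRv|$, $\|Rv\|$ and $\|R\|/\sqrt n$ over this disk are tight.
\end{lem}
\begin{proof}
For a deterministic matrix $B$, the Cauchy--Binet formula gives
\[\det(1-XB/\sqrt n)=\sum_k(-1)^kn^{-k/2}\sum_{|I|=|J|=k}\det X_{IJ}\det B_{JI}.\]
The minors $\det X_{IJ}$ are orthogonal in $L^2$, with squared norm $k!$. The sum $\sum_{I,J}|\det B_{JI}|^2$ is the $k$th elementary symmetric function of the eigenvalues of $B^*B$, so it is at most $\|B\|^{2k}/k!$. Therefore
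\begin{equation}\label{L2}
\E|\det(1-XB/\sqrt n)|^2\le\sum_k(\|B\|^2/n)^k.
\end{equation}
Put $P=\det(1-\zeta X/\sqrt n)$ and $Q=P\,u^TXRv$, both polynomials in $\zeta$. For $B=\zeta+s\sqrt n\,vu^T$ the determinant equals $P-sQ$, and $\|B\|/\sqrt n\le|\zeta|+s$. Taking $s=0$ and $s=(1-|\zeta|)/2$ shows that $\E|P|^2$ and $\E|Q|^2$ are locally bounded in the unit disk, uniformly in $n,u,v$.

Since $R-1=\zeta XR/\sqrt n$, summing over coordinate vectors gives the same bound for $\E\|PRv\|^2$ and $\E\|PR\|^2/n$. Cauchy's formula makes the corresponding suprema tight. Finally, $\sup_{|\zeta|\le c}1/|P|$ is tight by Theorem~\ref{bcg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{clt} for $p=2$]
The $d_i$ are bounded below, so (ii) is Lemma~\ref{macro}. Let $\tilde x$ be the centered and normalized version of $x\one_{|x|\le M}$, and mark by tildes the objects obtained by applying this map to each entry. Part (i) has already been proved for $\tilde X$, whose atom is bounded.

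The orthogonality used in \eqref{L2} also holds between minors of $X$ and of $\tilde X$, and $\E\det X_{IJ}\overline{\det\tilde X_{IJ}}=k!\,(\E x\bar{\tilde x})^k$. Hence
\[\E\big|\det(1-XB/\sqrt n)-\det(1-\tilde XB/\sqrt n)\big|^2\le2\|x-\tilde x\|_{L^2}\sum_kk(\|B\|^2/n)^k.\]
So, at the points $\zeta=1/z_i$, both $P-\tilde P$ and $Q-\tilde Q$ tend to $0$ in $L^2$ as $M\to\infty$, uniformly in $n$. Since $1/P$ and $Q$ are tight, for every $\eps>0$,
\[\lim_{M\to\infty}\limsup_{n\to\infty}\P\big(|Q/P-\tilde Q/\tilde P|>\eps\big)=0.\]
On the other side of (i), $u_i^*(X-\tilde X)v_i\to0$ in $L^2$, and the covariances of the Gaussian parts converge because $\tilde\tau\to\tau$. Both convergences are uniform in $n$. Letting $n\to\infty$ and then $M\to\infty$ proves (i) for $X$.
\end{proof}

\end{document}
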